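\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oMgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tch}{\widetilde{\ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
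\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}

\begin{document}
\title{Topological recursion relations in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degree-$g$ monomials in the classes $1-L_i$ lie in the span of boundary strata decorated only by cotangent lines, in the rational $K$-theory of the stack $\oMgn$, if and only if $n\geq 2g+3$. For smaller $n$ we give a corrected relation. This yields recursions for quantum $K$-invariants in every genus. The method also shows that the quantum $K$-invariants of any target determine its cohomological Gromov--Witten invariants in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $K(\oMgn)$ be the Grothendieck ring, with $\QQ$-coefficients, of vector bundles on the moduli stack of stable complex curves. It contains the cotangent lines $L_1,\ldots,L_n$ at the marked points, whose first Chern classes are the $\psi$-classes. Each stable graph $\Ga$ has a gluing morphism
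\[\xi_\Ga:\prod_{v}\oM_{g(v),n(v)}\to\oMgn,\]
along which Laurent monomials in the cotangent lines can be pushed forward. A {\it topological recursion relation}, or TRR, for a Laurent polynomial $P(L_1,\ldots,L_n)$ is an expression of it as a linear combination of such pushforwards from graphs with at least one edge. No Hodge bundles or other analogues of $\kappa$-classes are allowed. For this reason, a TRR gives an equation among the quantum $K$-invariants of Givental and Lee \cite{Gi00,Lee04} that is valid for all targets.

In the Chow ring, every degree-$g$ monomial in the $\psi$-classes satisfies a relation of this kind. Our main theorem decides when the same is true in $K$-theory.

\begin{theorem}
\label{thm:main}
Let $g,n\geq 1$, and let $P=\prod_{i=1}^n(1-L_i)^{k_i}$ with $k_i\geq 0$ and $\sum k_i\geq g$.
\begin{enumerate}[label=(\alph*)]
\item There is a TRR for $P$ if and only if $n\geq 2g+3$.
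\item There is an integer $m\geq 1$, depending only on $g$, such that for every $n$ there is a TRR for
\[P\cdot(1+L_1+\cdots+L_1^{m-1})^{2g}.\]
\item There is no TRR for $(1-L_1)^{g-1}$.
\end{enumerate}
\end{theorem}

We deduce this from a comparison that applies to arbitrary Laurent polynomials. Let
\[I_{g,n}\subseteq\QQ[q_1^{\pm1},\ldots,q_n^{\pm1}]\]
be the ideal of those $P$ for which $P(L_1,\ldots,L_n)$ has a TRR, and let $J_{g,n}\subseteq\QQ[[\psi_1,\ldots,\psi_n]]$ be the corresponding ideal for the Chow ring. An automorphism of a nodal curve permutes the branches at the nodes. Let $Z_{g,n}\subset(\CC^*)^n$ be the finite set of tuples of eigenvalues on $L_1,\ldots,L_n$ of the nontrivial automorphisms of curves in $\oMgn$ that fix no branch. Write $\one=(1,\ldots,1)$.

\begin{theorem}
\label{thm:comparison}
Let $n\geq 1$ and $2g-2+n>0$.
\begin{enumerate}[label=(\alph*)]
\item If $P\in I_{g,n}$, then $P(e^{\psi_1},\ldots,e^{\psi_n})\in J_{g,n}$ and $P$ vanishes on $Z_{g,n}$.
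\item If $P(e^{\psi_1},\ldots,e^{\psi_n})\in J_{g,n}$ and $P$ vanishes to order at least $2g$ at each point of $Z_{g,n}$, then $P\in I_{g,n}$.
\item The set $Z_{g,n}$ is empty if and only if $n\geq 2g+3$.
\end{enumerate}
In particular, for $n\geq 2g+3$, a Laurent polynomial in the $L_i$ has a TRR exactly when its Chern character does.
\end{theorem}

These theorems belong to a line of work that begins with Looijenga's vanishing theorem for the tautological ring of $\M_g$ \cite{Lo95}. Getzler \cite{Ge98} conjectured that degree-$g$ monomials in the $\psi$-classes are supported on the boundary of $\oMgn$. This was proved in cohomology by Ionel \cite{Io02} and in the Chow ring by Graber and Vakil \cite{GV05}, and Faber and Pandharipande \cite{FP05} showed that the boundary terms can be taken to be tautological. Clader, Janda, Wang and Zakharov \cite{CJWZ} removed the $\kappa$-classes from the boundary terms. As they point out, this also follows from \cite{KLLS}. The resulting relations are studied further in \cite{JW}.

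In $K$-theory, genus-zero relations underlie the reconstruction theorem of Lee and Pandharipande \cite{LP04}, and Euler characteristics of cotangent lines in genus one were computed by Lee and Qu \cite{LQ14}. We know of no earlier $K$-theoretic form of Getzler's conjecture in arbitrary genus. The obstacle is that the Chern character is not injective on the $K$-theory of a stack. A relation must hold on every component of the inertia stack, and for $g\geq 1$ there are nontrivial components however large $n$ is. We remove most of them at once by means of a single boundary class, whose trace at an automorphism is a sum of squares with one term for each fixed branch. The distinction between nodes that can and cannot be smoothed equivariantly, on which this rests, is the one used by Givental and Tonita \cite{GT14} in their analysis of Kawasaki's formula.

We give two applications to a smooth projective variety $X$. The invariants that appear are defined in Section~\ref{sec:QK}. The first application concerns ancestor invariants, whose cotangent lines $\bar L$ are pulled back from $\oMgn$.

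\begin{corollary}
\label{cor:reconstruction}
The $K$-theoretic ancestor invariants of $X$ with $n\geq1$ are determined by the genus-zero two-point invariants without cotangent lines, together with the invariants
\[\langle\alpha_1(1-\bar L)^{k_1},\ldots,\alpha_n(1-\bar L)^{k_n}\rangle^K_{g,n,d},\qquad k_i\geq 0,\]
for which either $n\geq 2g+3$ and $\sum k_i<\max(g,1)$, or $n\leq 2g+2$ and each $k_i$ is less than a constant depending only on $g$.
\end{corollary}

The second application is a converse to the quantum Hirzebruch--Riemann--Roch theorem, which expresses $K$-theoretic invariants through cohomological ones in genus zero \cite{GT14} and in all genera \cite{Gi17}. In genus zero, the cohomological theory can be recovered from the expansion at $q=1$; see \cite{GT14,MR22}.

\begin{theorem}
\label{thm:converse}
Every genus-$g$ cohomological descendent invariant of $X$ with at least one marked point is a polynomial, with rational coefficients, in the $K$-theoretic descendent invariants of $X$ of genus at most $g$. It is computed by the formula \eqref{eq:GW} and the recursion \eqref{eq:cut} below.
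\end{theorem}

Neither application requires permutation-equivariant invariants.

\begin{note}
For $n\leq 2g+2$, Theorem~\ref{thm:comparison} determines the zero set of $I_{g,n}$ and its primary component at $\one$, but it only bounds the other primary components. The order $2g$ cannot be lowered on $\oM_{1,1}$ (Remark~\ref{rem:genus1}), and we do not claim that it is optimal in higher genus. We do not address integral coefficients.
\end{note}

\subsection{Plan of the paper}
Section~\ref{sec:preliminaries} sets up boundary classes and states the Riemann--Roch theorem that we use. In Section~\ref{sec:results} we construct the boundary class mentioned above, study the automorphisms that it fails to detect, and prove the theorems.

\section{Boundary classes and the inertia stack}
\label{sec:preliminaries}

We work over $\CC$. Grothendieck groups and Chow groups have rational coefficients unless we extend scalars explicitly.

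\subsection{Boundary classes in \texorpdfstring{$K$}{K}-theory}
\label{sec:boundary}

For a stable graph $\Ga$ of genus $g$ with $n$ legs, put $\oM_\Ga=\prod_v\oM_{g(v),n(v)}$. Each half-edge or leg $h$ gives a cotangent line $L_h$ on $\oM_\Ga$, with first Chern class $\psi_h$. The gluing morphism $\xi_\Ga$ is representable, finite and unramified. Its normal bundle is the direct sum, over the edges $e=(h,h')$, of the line bundles
\[N_e=(L_h\otimes L_{h'})^\vee.\]
A point in the fiber of $\xi_\Ga$ over a curve $C$ is an identification of $\Ga$ with a contraction of the dual graph of $C$. In particular, it assigns a branch at a node of $C$ to each half of an edge of $\Ga$. See \cite[Appendix~A]{GP03}.

For a Laurent polynomial $f$ in variables indexed by the half-edges and legs, set
\[[\Ga,f]=\xi_{\Ga*}f(L_h)\in K(\oMgn).\]
Let $S_{g,n}$ be the $\QQ$-span of all these classes, and let $B_{g,n}\subseteq S_{g,n}$ be the span of those for which $\Ga$ has an edge. Let $B^{\mathrm{Ch}}_{g,n}\subseteq A^*(\oMgn)$ be the span of the classes $\xi_{\Ga*}\prod_h\psi_h^{k_h}$ for which $\Ga$ has an edge.

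\begin{definition}
\label{def:TRR}
A Laurent polynomial $P$ {\it has a TRR}, written $P\in I_{g,n}$, if $P(L_1,\ldots,L_n)\in B_{g,n}$. A power series in $\psi_1,\ldots,\psi_n$ belongs to $J_{g,n}$ if its value in $A^*(\oMgn)$ lies in $B^{\mathrm{Ch}}_{g,n}$.
\end{definition}

By the projection formula, $B_{g,n}$ is stable under multiplication by $L_i^{\pm1}$, and $B^{\mathrm{Ch}}_{g,n}$ is stable under multiplication by $\psi_i$. Hence $I_{g,n}$ and $J_{g,n}$ are ideals. We need two facts about the latter.

\begin{theorem}[{\cite[Theorem~1]{CJWZ}}]
\label{thm:Chow}
For $g\geq 1$, the ideal $J_{g,n}$ contains all monomials of degree $g$.
\end{theorem}

\begin{theorem}[\cite{BSZ16}]
\label{thm:BSZ}
For $g\geq 2$ and $n\geq1$, the class $\psi_1^{g-1}$ is nonzero on $\M_{g,n}$.
\end{theorem}

In genus zero, the usual expression of $\psi_i$ as a sum of boundary divisors shows that $\psi_i\in J_{0,n}$.

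\begin{lemma}
\label{lem:ch}
The Chern character maps $B_{g,n}$ onto $B^{\mathrm{Ch}}_{g,n}$.
\end{lemma}
\begin{proof}
Grothendieck--Riemann--Roch for the representable morphism $\xi_\Ga$ gives
\[\ch[\Ga,f]=\xi_{\Ga*}\left(f(e^{\psi_h})\prod_{e=(h,h')}\frac{e^{\psi_h+\psi_{h'}}-1}{\psi_h+\psi_{h'}}\right).\]
The product over edges is an invertible power series. Since the $\psi_h$ are nilpotent, every polynomial in them equals $f(e^{\psi_h})$ for some $f$.
\end{proof}

\subsection{Traces and the Riemann--Roch theorem}
\label{sec:RR}

Let $\X$ be a moduli stack of stable curves or of stable maps to a smooth projective variety. It is a proper Deligne--Mumford quotient stack with projective coarse space and with the resolution property. Write $K(\X)$ and $G(\X)$ for the Grothendieck groups of vector bundles and of coherent sheaves.

The inertia stack $I\X$ parameterizes pairs $(x,\ga)$ in which $\ga$ is an automorphism of $x$. Its finitely many connected components are called {\it sectors}. The locus $\ga=1$ is a union of sectors isomorphic to $\X$, and the other sectors are called {\it twisted}. On each sector, the pullback of a vector bundle $V$ splits into eigenbundles $V_\zeta$ for $\ga$. The formula
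\[\tch(V)=\sum_\zeta\zeta\,\ch(V_\zeta)\]
defines a ring homomorphism $K(\X)\to A^*(I\X)\otimes\CC$. It restricts to $\ch$ on the locus $\ga=1$, and its degree-zero part is the locally constant function $\tr(\ga\,|\,V)$.

We use the following algebraic form of Kawasaki's formula.

\begin{theorem}[{To\"en \cite{To99}; see also \cite{EG05}}]
\label{thm:RR}
There is a homomorphism $\tau:G(\X)\otimes\CC\to A_*(I\X)\otimes\CC$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $V\in K(\X)$ and $F\in G(\X)$, we have $\tau(V\otimes F)=\tch(V)\cap\tau(F)$.
\item For a morphism $f$ from $\X$ to a smooth projective variety $Y$, the pushforward of $\tau(F)$ to $Y$ is $\ch(f_*F)\td(Y)$.
\item If $\X$ is smooth, then $\tau$ is an isomorphism.
\end{enumerate}
\end{theorem}

For smooth $\X$ we have $K(\X)=G(\X)$, so (i) and (iii) show that $\tch$ is injective.

\begin{lemma}
\label{lem:Pi}
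For every $c\in K(\X)$ there is a polynomial $\Pi\in\QQ[t]$ with $\Pi(0)=1$ such that $\tch(\Pi(c))$ acts as zero on the Chow groups of each sector on which the trace of $c$ is nonzero.
\end{lemma}
\begin{proof}
The nonzero traces of $c$ form a finite set of algebraic numbers. Let $\Pi_0$ be the product of their minimal polynomials, scaled so that $\Pi_0(0)=1$. On the sectors in question, $\tch(\Pi_0(c))$ has no degree-zero part. We may therefore take $\Pi=\Pi_0^{\dim\X+1}$.
\end{proof}

\begin{lemma}
\label{lem:trace}
Let $\xi:\mathcal{Y}\to\mathcal{W}$ be a representable, finite and unramified morphism of smooth algebraic stacks, with normal bundle $N$. Let $V$ be a vector bundle on $\mathcal{Y}$, and let $\ga$ be an automorphism of finite order of a point $x$ of $\mathcal{W}$. Then the trace of $\ga$ on the derived fiber of $\xi_*V$ at $x$ is
\[\sum_y\tr(\ga\,|\,V_y)\det(1-\ga\,|\,N_y^\vee),\]
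where $y$ runs over the points of the fiber $\xi^{-1}(x)$ that are fixed by $\ga$.
\end{lemma}
\begin{proof}
Locally near $x$, the morphism $\xi$ is a disjoint union of regular closed embeddings, one for each $y\in\xi^{-1}(x)$. The Koszul resolution identifies the $j$th homology of the derived fiber with
\[\bigoplus_yV_y\otimes\Lambda^jN_y^\vee.\]
The automorphism $\ga$ permutes the summands, and only the fixed summands contribute to its trace. Now take the alternating sum over $j$.
\end{proof}

\section{Main results}
\label{sec:results}

By Lemma~\ref{lem:ch}, a TRR in the Chow ring lifts to an identity in $K$-theory up to an error supported on the twisted sectors. We will show that, under the hypotheses of Theorem~\ref{thm:comparison}, the lift can be chosen so that this error is itself a boundary class.

\subsection{A boundary class that detects automorphisms}

Consider the union of the one-edge gluing morphisms,
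\[\nu:\oM_{g-1,n+2}\sqcup\coprod_{h,\,T}\oM_{h,T\cup\{\circ\}}\times\oM_{g-h,T^c\cup\{\bullet\}}\longrightarrow\oMgn.\]
Here $0\leq h\leq g$ and $T\subseteq\{1,\ldots,n\}$, and unstable terms are omitted. The fiber of $\nu$ over a curve $C$ is the set of branches at the nodes of $C$. Let $N$ be the normal line bundle of $\nu$, and define
\[b=\nu_*(1-N)\in B_{g,n}.\]

\begin{lemma}
\label{lem:b-trace}
For an automorphism $\ga$ of a curve $C$ in $\oMgn$,
\[\tr(\ga\,|\,b)=\sum_y|1-\lambda_y|^2,\]
where $y$ runs over the branches fixed by $\ga$, and $\lambda_y$ is the eigenvalue of $\ga$ on $N_y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trace}, the branch $y$ contributes $(1-\lambda_y)(1-\lambda_y^{-1})$, and $\lambda_y$ is a root of unity.
\end{proof}

\begin{lemma}
\label{lem:b-pullback}
For each stable graph $\Ga$,
\begin{equation}
\label{eq:pullback}
\xi_\Ga^*b=\sum_vb_v+2\sum_e(1-N_e)(1-N_e^\vee),
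\end{equation}
where $b_v$ is the pullback of the class $b$ from the factor $\oM_{g(v),n(v)}$. Consequently, $b\cdot S_{g,n}\subseteq B_{g,n}$.
\end{lemma}
\begin{proof}
The fiber product of $\nu$ and $\xi_\Ga$ parameterizes points of $\oM_\Ga$ together with a branch at a node of the glued curve. It is a disjoint union of pieces of two kinds.

On a piece of the first kind, the node belongs to the curve at some vertex $v$. Here the two morphisms are transverse, and the contribution to $\xi_\Ga^*b$ is $b_v$.

On a piece of the second kind, the node is the one created by an edge $e$. There are two such pieces for each edge, and each is a copy of $\oM_\Ga$. The local equation of the corresponding boundary divisor pulls back to zero. So the Koszul resolution contributes the excess factor $1-N_e^\vee$, which multiplies $1-N_e$. This proves \eqref{eq:pullback}.

Finally, $b\cdot[\Ga,f]=\xi_{\Ga*}(f\cdot\xi_\Ga^*b)$. Cotangent lines pull back to cotangent lines under gluing, so each term $b_v$ gives a sum of classes $[\Ga',f']$ in which $\Ga'$ has one more edge than $\Ga$. The remaining terms have the form $[\Ga,f']$, and they occur only if $\Ga$ has an edge.
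\end{proof}

\subsection{Automorphisms that fix no branch}

We repeatedly use the following fact: an automorphism of finite order of a smooth connected curve that has derivative $1$ at a fixed point is the identity. For a component $v$ of a stable curve $C$, write $C_v$ for its normalization, $g_v$ for the genus of $C_v$, and $s_v$ for the number of branches of nodes on $C_v$. Thus
\begin{equation}
\label{eq:genus}
2g-2=\sum_v(2g_v-2+s_v).
\end{equation}

\begin{lemma}
\label{lem:free}
Let $\ga\neq1$ be an automorphism of a curve $C$ in $\oMgn$ that fixes no branch. Then $\ga$ acts nontrivially on every component that it preserves and on every $L_i$. Moreover, $n\leq 2g+2$.
\end{lemma}
\begin{proof}
If $\ga$ is the identity on a component, then that component carries no branch of a node. It is then all of $C$, which contradicts $\ga\neq1$. A component containing a marked point is preserved by $\ga$, so the statement about the $L_i$ follows.

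Now let $\ga$ act on the geometric realization of the dual graph $\Ga$ of $C$. No half-edge is fixed, so the fixed set is finite. It consists of the preserved vertices and the midpoints of the reversed edges. Since $\ga$ has finite order, the Lefschetz formula shows that the cardinality of this set is
\[1-\tr(\ga\,|\,H_1(\Ga))\leq1+h^1(\Ga).\]
So at most $1+h^1(\Ga)$ components are preserved. A nontrivial automorphism of $C_v$ has at most $2g_v+2$ fixed points, and therefore
\[n\leq2\sum_vg_v+2\bigl(1+h^1(\Ga)\bigr)=2g+2.\qedhere\]
\end{proof}

\begin{proposition}
\label{prop:sectors}
Let $F$ be a twisted sector of $\oMgn$ on which $b$ has trace zero. Then $F$ contains a point $(C,\ga)$ at which no branch is fixed, and $\dim F\leq2g-1$.
\end{proposition}
\begin{proof}
Choose $(C,\ga)\in F$ with the smallest possible number of nodes. Near this point, $F$ is modeled on the fixed locus of $\ga$ in the deformation space of $C$. That locus is smooth, and its tangent space consists of the $\ga$-invariant first-order deformations.

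Suppose that $\ga$ fixes a branch $y$. By Lemma~\ref{lem:b-trace}, it acts trivially on $N_y$, which is the normal line to the divisor along which the node persists. The invariant first-order deformations then surject onto $N_y$. So $F$ contains a curve with fewer nodes, a contradiction. Hence no branch is fixed.

By minimality, all nodes of $C$ persist along $F$ near $(C,\ga)$. It follows that $\dim F$ is the dimension of the $\ga$-invariant part of $\bigoplus_vT_v$, where $T_v$ is the space of first-order deformations of $C_v$ with its special points. We bound the contribution of each orbit of components.

Suppose first that $\ga$ preserves $v$. By Lemma~\ref{lem:free}, it acts on $C_v$ with order $\ell\geq2$. Let the quotient map have a target of genus $h$ and $r$ critical values. The Riemann--Hurwitz formula gives
\[2g_v-2\geq\ell\,(2h-2+r/2).\]
If $g_v\geq1$, this implies $r\leq2g_v+2-4h$. If $g_v=0$, then $h=0$ and $r=2$. In both cases $3h-3+r\leq2g_v-1$. The marked points are ramification points, and the $s_v$ branches lie in orbits of size at least two. So the invariant part of $T_v$ has dimension at most
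\[3h-3+r+\frac{s_v}{2}\leq2g_v-1+\frac{s_v}{2}.\]
If $C$ is smooth, this proves the proposition. Otherwise $s_v\geq2$, and the contribution of $v$ is at most $2g_v-2+s_v$.

Suppose next that $v$ lies in an orbit of $k\geq2$ components. These carry no marked points, so $2g_v-2+s_v>0$ by stability. The orbit contributes at most
\[\dim T_v=3g_v-3+s_v\leq k(2g_v-2+s_v).\]
Summing over orbits and using \eqref{eq:genus}, we obtain $\dim F\leq2g-2$ when $C$ is singular.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:comparison}}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
(a) Suppose that $P(L_1,\ldots,L_n)\in B_{g,n}$. Its Chern character lies in $B^{\mathrm{Ch}}_{g,n}$ by Lemma~\ref{lem:ch}. Let $\ga$ be an automorphism that fixes no branch, with eigenvalues $\zeta$ on the $L_i$. If $\Ga$ has an edge, then $\ga$ fixes no point in the fiber of $\xi_\Ga$. By Lemma~\ref{lem:trace}, every element of $B_{g,n}$ has trace zero at $\ga$. Hence $P(\zeta)=0$.

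(b) By Lemma~\ref{lem:ch}, there is a class $\beta\in B_{g,n}$ with
\[\ch(\beta)=P(e^{\psi_1},\ldots,e^{\psi_n}).\]
Choose $m$ so that all coordinates of all points of $Z_{g,n}$ are $m$th roots of unity. None of these coordinates equals $1$, by Lemma~\ref{lem:free}. Put $D=3g-2+n$. By the Chinese remainder theorem, there is a polynomial $U\in\QQ[q]$ with
\[U\equiv1\bmod(q-1)^D,\qquad U\equiv0\bmod(1+q+\cdots+q^{m-1})^D.\]
Set
\[x=P(L_1,\ldots,L_n)-U(L_1)\,\beta\in S_{g,n}.\]

We claim that $\tch(x)$ vanishes on every sector on which $b$ has trace zero. On the untwisted sector, this holds by the choice of $\beta$, since $U(e^{\psi_1})=1$. Let $F$ be a twisted sector on which $b$ has trace zero. By Proposition~\ref{prop:sectors}, the eigenvalues of the $L_i$ on $F$ form a point $\zeta\in Z_{g,n}$, and $\dim F<2g$. On $F$ we have
\[\tch(x)=P(\zeta_1e^{\psi_1},\ldots,\zeta_ne^{\psi_n})-U(\zeta_1e^{\psi_1})\,\tch(\beta).\]
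The first term involves only monomials of degree at least $2g$ in the $\psi_i$, and the second is divisible by $\psi_1^D$. Both vanish, which proves the claim.

Let $\Pi$ be the polynomial given by Lemma~\ref{lem:Pi} for $c=b$. Then $\tch(x\cdot\Pi(b))$ vanishes on all sectors, so $x\cdot\Pi(b)=0$ by Theorem~\ref{thm:RR}. In other words,
\begin{equation}
\label{eq:TRR}
P(L_1,\ldots,L_n)=U(L_1)\,\beta+\bigl(1-\Pi(b)\bigr)\,x.
\end{equation}
The polynomial $1-\Pi$ has no constant term. By Lemma~\ref{lem:b-pullback}, the right side of \eqref{eq:TRR} lies in $B_{g,n}$.

(c) If $n\geq2g+3$, then $Z_{g,n}$ is empty by Lemma~\ref{lem:free}. If $n\leq2g+2$, take a smooth genus-$g$ double cover of $\mathbb{P}^1$ and mark $n$ of its ramification points. The covering involution shows that $-\one\in Z_{g,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Chow}, the condition involving $J_{g,n}$ in Theorem~\ref{thm:comparison}(b) holds for every Laurent polynomial that vanishes to order $g$ at $\one$. If $n\geq2g+3$, the other condition is empty, so $P$ has a TRR. If $n\leq2g+2$, then $P$ takes a nonzero value at the point $-\one\in Z_{g,n}$, so it has no TRR. This proves (a).

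For fixed $g$, only finitely many of the sets $Z_{g,n}$ are nonempty. Hence the integer $m$ in the preceding proof can be chosen independently of $n$. The polynomial $(1+q_1+\cdots+q_1^{m-1})^{2g}$ vanishes to order $2g$ on $Z_{g,n}$, which gives (b).

A TRR for $(1-L_1)^{g-1}$ would force the Chern character of this class to vanish on $\M_{g,n}$. Its lowest term is $\pm\psi_1^{g-1}$. This contradicts Theorem~\ref{thm:BSZ} if $g\geq2$, and it is absurd if $g=1$.
\end{proof}

\begin{remark}
\label{rem:genus1}
The case of $\oM_{1,1}=\mathbb{P}(4,6)$ can be computed directly. Here
\[K(\oM_{1,1})=\QQ[L^{\pm1}]/\bigl((1-L^4)(1-L^6)\bigr),\]
and $B_{1,1}$ is spanned by $\nu_*\OO=(1+L)(1-L^{-12})$. Therefore $I_{1,1}$ is generated by $(1-q^4)(1-q^6)/(1-q)$. This polynomial has a zero of order $g=1$ at $q=1$ and a zero of order $2g=2$ at $q=-1$.
\end{remark}

\subsection{Applications to quantum \texorpdfstring{$K$}{K}-theory}
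\label{sec:QK}

Let $M=\oMgn(X,d)$, with virtual structure sheaf $\OO^{\vir}$ \cite{Lee04} and evaluation morphism $\ev:M\to X^n$. For $W\in K(M)$ and $\alpha\in H^*(X^n,\QQ)$, set
\[\langle W;\alpha\rangle_M=\int_{X^n}\ch\bigl(\ev_*(W\otimes\OO^{\vir})\bigr)\td(X^n)\,\alpha.\]
We use the same notation when $M$ is a product of two moduli spaces of stable maps. The $K$-theoretic descendent invariants are
\[\langle\alpha_1L^{k_1},\ldots,\alpha_nL^{k_n}\rangle^K_{g,n,d}=\Bigl\langle\prod_iL_i^{k_i};\,\alpha_1\otimes\cdots\otimes\alpha_n\Bigr\rangle_M,\qquad k_i\in\ZZ,\]
where the $L_i$ are now the cotangent lines on $M$. When $\alpha_i=\ch(a_i)$ for vector bundles $a_i$, this is the Euler characteristic of $\OO^{\vir}\otimes\bigotimes_i(\ev_i^*a_i\otimes L_i^{k_i})$. Allowing arbitrary $\alpha_i$ amounts to taking insertions in topological $K$-theory. The ancestor invariants are defined by using instead the pullbacks $\bar L_i$ of the cotangent lines from $\oMgn$.

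\begin{proof}[Proof of Corollary~\ref{cor:reconstruction}]
Lee's splitting and genus reduction formulas \cite[Sections~3--4]{Lee04} describe the Gysin pullback of $\OO^{\vir}$ along a one-edge gluing morphism of stable curves. It is an alternating sum of virtual structure sheaves of spaces of maps in which the node is replaced by a chain of two-pointed genus-zero curves. Apply this to each edge of a graph $\Ga$. We find that an invariant with insertion pulled back from $[\Ga,f]$ is a polynomial in ancestor invariants of the types $(g(v),n(v))$ and in genus-zero two-point invariants without cotangent lines.

By induction on $3g-3+n$, it is thus enough to know the ancestor invariants for a spanning set of $\QQ[q_1^{\pm1},\ldots,q_n^{\pm1}]/I_{g,n}$. If $n\geq2g+3$, then by Theorem~\ref{thm:comparison} the ideal $I_{g,n}$ contains all monomials of degree $\max(g,1)$ in the $1-q_i$, so the monomials of smaller degree span. If $n\leq2g+2$, then $I_{g,n}$ contains $(1-q_i^m)^{2g}$ for each $i$, with $m$ as in the proof of Theorem~\ref{thm:main}. In this case the monomials with all exponents less than $2gm$ span.
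\end{proof}

For Theorem~\ref{thm:converse}, we replace $\oMgn$ by the smooth Artin stack $\fM_{g,n}$ of prestable curves. The morphism $\nu$ is defined as before, now with no terms omitted, and $b=\nu_*(1-N)$ is the class of a perfect complex. The proofs of Lemma~\ref{lem:b-trace}, for automorphisms of finite order, and of \eqref{eq:pullback} apply without change. We also write $b$ for the pullback of this class to $M$.

The base change of $\nu$ to $M$ is a disjoint union of finitely many stacks $M'$. Each is the preimage of the diagonal $\Delta\subset X\times X$, under evaluation at the two branches, in a stack $M''$ of the form
\[\oM_{g-1,n+2}(X,d)\quad\text{or}\quad\oM_{h,T\cup\{\circ\}}(X,d_1)\times\oM_{g-h,T^c\cup\{\bullet\}}(X,d-d_1).\]
We use two known properties of virtual structure sheaves.
\begin{enumerate}[label=(V\arabic*)]
\item On each $M'$ we have $\nu^!\OO^{\vir}_M=\Delta^!\OO^{\vir}_{M''}$, and the virtual structure sheaf of a product is the exterior product of those of its factors. These are the base change, edge cutting and product properties of \cite[Sections~2--3]{Lee04}.
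\item The component of $\tau(\OO^{\vir})$ on the locus $\ga=1$ is $\td(T^{\vir})\cap[M]^{\vir}$, where $T^{\vir}$ is the virtual tangent bundle \cite{RS21}; see also \cite{Ton14}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put
\[c=b+(1-L_1)(1-L_1^\vee)\in K(M).\]
This class has rank zero. We claim that its trace at any automorphism $\ga\neq1$ of a stable map is positive. By Lemma~\ref{lem:b-trace}, the trace is a sum of nonnegative terms, and the term from $L_1$ is positive unless $\ga$ acts trivially on $L_1$. In that case $\ga$ is the identity on the component containing the first marked point. Since the curve is connected, some node joins a component on which $\ga$ is the identity to a component on which it is not. Both branches of this node are fixed, and exactly one of the two eigenvalues on their cotangent lines equals $1$. So the node contributes positively to the trace of $b$, which proves the claim.

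Let $\Pi$ be the polynomial given by Lemma~\ref{lem:Pi} for this $c$. Then $\tch(\Pi(c))$ acts as zero on all twisted sectors, and $\ch(\Pi(c))$ has constant term $1$. By Theorem~\ref{thm:RR} and (V2), for all $W$ and $\alpha$ we have
\[\langle\Pi(c)W;\alpha\rangle_M=\int_{[M]^{\vir}}\ch(\Pi(c))\ch(W)\td(T^{\vir})\,\ev^*\alpha.\]
Take $W=\prod_i(L_i-1)^{k_i}$, and let $\alpha$ be homogeneous of degree $2(\operatorname{vdim}M-\sum k_i)$; in other degrees the cohomological invariant is zero. Only the lowest term of each factor contributes to the integral, so
\begin{equation}
\label{eq:GW}
\int_{[M]^{\vir}}\prod_i\psi_i^{k_i}\,\ev^*\alpha=\Bigl\langle\Pi(c)\prod_i(L_i-1)^{k_i};\,\alpha\Bigr\rangle_M.
\end{equation}

It remains to show that $\langle b^rW;\alpha\rangle_M$ is a polynomial in $K$-theoretic descendent invariants whenever $W$ is a Laurent polynomial in the $L_i$. We argue by induction on $r$, for all $M$ at once. The case $r=0$ is the definition.

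Let $r\geq1$. By base change, $b\otimes\OO^{\vir}_M$ is the pushforward of $(1-N)\otimes\nu^!\OO^{\vir}_M$ from the union of the $M'$. By (V1), the pushforward of $\nu^!\OO^{\vir}_M$ from $M'$ to $M''$ is the product of $\OO^{\vir}_{M''}$ with the pullback of $\OO_\Delta$. By \eqref{eq:pullback}, the restriction of $b$ to $M'$ is also the restriction of the class $b''+2(1-N)(1-N^\vee)$ on $M''$, where $b''$ is the sum of the classes $b$ of the factors of $M''$. Grothendieck--Riemann--Roch for the projection $X^{n+2}\to X^n$ now gives
\begin{multline}
\label{eq:cut}
\langle b^rW;\alpha\rangle_M=\sum_{M''}\Bigl\langle(1-N)\bigl(b''+2(1-N)(1-N^\vee)\bigr)^{r-1}W;\\
\alpha\otimes\ch(\OO_\Delta)\Bigr\rangle_{M''}.
\end{multline}
Here $N$ is a Laurent monomial in the cotangent lines of $M''$. After a K\"unneth decomposition of $\alpha\otimes\ch(\OO_\Delta)$, the right side is a sum of products of brackets of the same form, of genus at most $g$, in which the exponent of $b$ is less than $r$. This completes the induction.
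\end{proof}

\end{document}
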